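\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Feldman--H\'ajek Theorem for Non-Gaussian Random Series\\ and Whittle--Mat\'ern Processes on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

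\begin{document}
\maketitle

\begin{abstract}
What can be learned from one realization of a random field is governed by equivalence and orthogonality of measures. For Gaussian fields the Feldman--H\'ajek theorem decides between the two. We prove its counterpart for random series with i.i.d.\ non-Gaussian coefficients in arbitrary bases. Two such series have orthogonal laws unless, after reordering and changes of sign, their coefficients have the same distribution and their bases differ by a Hilbert--Schmidt perturbation. For continuous coefficient distributions this requires only a finite variance, and the converse holds under finite Fisher information. In finite dimensions the same method determines the total variation distance between two linear mixtures up to constants that do not depend on the dimension. As an application we classify the non-Gaussian Whittle--Mat\'ern processes on a closed manifold up to equivalence. In dimensions two and three a spatially varying range parameter turns out to be microergodic up to an additive constant, although in the Gaussian model no part of it is.
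\end{abstract}

\section{Introduction}

Spatial models are usually fitted to a single realization of a random field. If two parameter values induce equivalent laws, then no estimator can separate them consistently, however densely the field is sampled. A parameter whose distinct values always induce orthogonal laws is called \emph{microergodic} (Stein, 1999). A central example is the Whittle--Mat\'ern process on a closed $d$-dimensional Riemannian manifold $(\M,g)$,
\begin{equation}\label{eq:wm}
u=\sigma\sum_{i=1}^\infty \lambda_i^{-s/2}\xi_i e_i ,
\end{equation}
where $(\lambda_i,e_i)$ are the eigenpairs of $\tau-\Delta_g$ and the $\xi_i$ are i.i.d.\ with mean zero and variance one (Whittle, 1963; Lindgren et al., 2011). The parameters $s>d/2$, $\sigma$ and $\tau$ control smoothness, magnitude and range. In non-stationary models $\sigma$ and $\tau$ are functions on $\M$.

For Gaussian coefficients all questions of microergodicity reduce to the theorem of Feldman (1958) and H\'ajek (1958). It says that for a bounded invertible operator $T$ on $\ell^2$ the laws of $T\xi$ and $\xi$ are equivalent if $TT^*-\Id$ is Hilbert--Schmidt, and orthogonal otherwise. On this basis the Gaussian Mat\'ern model is now well understood. The range is not microergodic when $d\le3$ (Zhang, 2004; Bolin and Kirchner, 2023; Li et al., 2023), and it is microergodic when $d\ge4$ (Anderes, 2010; Pillai, 2026). Likelihood theory with unknown smoothness has recently been developed by Simas and Wallin (2026) and Qaqish et al.\ (2026).

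Much less is known for non-Gaussian coefficients, although series of this kind are common. The Besov and $p$-exponential priors of Bayesian inversion are examples (Lassas et al., 2009; Agapiou et al., 2021). Korte-Stapff et al.\ (2025) showed that the Gaussian likelihood can estimate $s$ consistently in the non-Gaussian model \eqref{eq:wm}. They also showed, under a regularity condition on the coefficients, that different constant values of $\tau$ give equivalent laws exactly when $d\le3$, as in the Gaussian case. Their proof uses the theorem of Kakutani (1948) on product measures, which is possible because a constant change of $\tau$ leaves the eigenfunctions fixed. Once the metric or a non-constant $\tau$ is unknown, the two laws are product measures in different coordinates, and neither Kakutani's theorem nor that of Feldman and H\'ajek applies.

This paper supplies the missing criterion. It has three main results.
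\begin{enumerate}
\item \textsc{Theorem}~\ref{thm:main}: We give necessary and sufficient conditions for the equivalence of two non-Gaussian random series with arbitrary means, bases and coefficient distributions, one of which has finite Fisher information. When the conditions fail, the laws are orthogonal. This half needs no smoothness and no moments beyond the second.
\item \textsc{Theorem}~\ref{thm:tv}: In $\R^n$, the total variation distance between $T\xi$ and $\xi$ is comparable to the Hilbert--Schmidt distance from $T$ to the signed permutations that preserve the law of $\xi$, truncated at one. The constants do not depend on $n$.
\item \textsc{Theorem}~\ref{thm:wm}: For $d\ge2$ we determine all equivalences among the non-Gaussian processes \eqref{eq:wm}, with $g$, $\tau(\cdot)$, $\sigma(\cdot)$, $s$, the eigenbasis and the coefficient distribution all unknown. Apart from reordering, signs and square-summable changes of the eigenbasis, the constant shifts of $\tau$ found by Korte-Stapff et al.\ are the only ones.
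\end{enumerate}
The core of the first result can be stated as follows.

\begin{theorem*}
Let $\xi_1,\xi_2,\dots$ be i.i.d., non-Gaussian and centered with finite variance, and let $T$ be a bounded invertible operator on $\ell^2$.
\begin{enumerate}
\item The laws of $T\xi$ and $\xi$ are orthogonal unless $T-\Pi$ is Hilbert--Schmidt for a signed permutation $\Pi$ that preserves the law of $\xi$.
\item If such a $\Pi$ exists and $\xi_1$ has a positive density with finite Fisher information for location and scale, then the laws are equivalent.
\end{enumerate}
\end{theorem*}

Thus the orthogonal group in the Feldman--H\'ajek theorem is replaced by a group of signed permutations. The Gaussian is the only distribution of finite variance for which a rotation of coordinates can remain hidden beyond a Hilbert--Schmidt amount. The statistical consequences are considerable. In dimensions two and three, one realization of a non-Gaussian process distinguishes any two range functions that differ by more than a constant. It also distinguishes any two advection fields in a stochastic partial differential equation (Corollary~\ref{cor:spde}). Neither is possible for Gaussian processes.

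Several special cases and related results are classical. Shepp (1965) settled the case of translations. Steele (1986) and Thelen (1989) treated transformations that act separately on finite blocks of coordinates, so that the product structure survives. Linear images of quasi-invariant measures were studied by Shimomura (1977), and sufficient conditions for quasi-invariance of smooth measures under Hilbert--Schmidt perturbations of the identity go back to Daletskii and Sokhadze (1988); see Bogachev (2010). We therefore regard the orthogonality statement as the main novelty, and we know of no earlier criterion for general $T$. In finite dimensions, \emph{equality} of the laws of $T\xi$ and $\xi$ forces $T$ to be a signed permutation. This follows from the Darmois--Skitovich theorem and underlies independent component analysis (Comon, 1994). Our first two results can be read as a one-sample version and a dimension-free stable version of that fact. The Gaussian counterpart of Theorem~\ref{thm:tv} is due to Devroye et al.\ (2018). Our proofs use the characterization of the Gaussian by P\'olya (1923) and a test statistic modelled on the estimating functions of independent component analysis (Amari and Cardoso, 1997).

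Some limitations should be noted. We consider series without redundant terms, which covers observation of \eqref{eq:wm} on a dense subset of $\M$ but not on a proper subdomain. Fields driven by L\'evy noise (Bolin, 2014) form a different class. Finally, we decide microergodicity and do not construct estimators over a continuum of parameters.

Section~\ref{sec:setting} fixes the setting and recalls some facts about elliptic operators. Section~\ref{sec:series} contains the results on general random series, and Section~\ref{sec:wm} applies them to Whittle--Mat\'ern processes. The auxiliary results are proved in Appendix~\ref{sec:app}.

We write $\|\cdot\|$ for Hilbert space and operator norms and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The unit vectors of $\ell^2$ and $\R^n$ are $\delta_i$. The distance $\TV(X,Y)$ is the supremum over measurable sets of the difference between the laws of $X$ and $Y$. The letters $c$ and $C$ denote positive constants whose values may change.

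\section{Setting and Background}\label{sec:setting}

\subsection{Random Series}

A distribution on $\R$ is \emph{standard} if it has mean zero and variance one. Throughout, $\mu$ and $\nu$ are standard, $\xi=(\xi_i)$ and $\eta=(\eta_i)$ are i.i.d.\ sequences with these distributions, and $N$ is a standard Gaussian variable independent of everything else.

\begin{definition}
The distribution $\mu$ is \emph{regular} if it has a locally absolutely continuous density $f$ that is positive almost everywhere and satisfies $\int(1+x^2)f'(x)^2/f(x)\,dx<\infty$.
\end{definition}

Standardized Laplace, logistic and Student distributions are regular, as are densities proportional to $\exp(-c|x|^p)$ with $p\ge1$.

For $a\in\ell^2$ the sum $\ip a\xi=\sum_ia_i\xi_i$ converges in mean square. If $T$ is a bounded operator on $\ell^2$, then $T_i=T^*\delta_i$ is its $i$th row and $T\xi$ is the sequence with entries $\ip{T_i}\xi$. Let $H$ be a real separable Hilbert space, let $m,m'\in H$, and let $A,B\colon\ell^2\to H$ be injective Hilbert--Schmidt operators. We compare
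\begin{equation}\label{eq:PQ}
P=\text{law of } m+\sum_{i=1}^\infty\xi_iA\delta_i
\qquad\text{and}\qquad
Q=\text{law of } m'+\sum_{i=1}^\infty\eta_iB\delta_i .
\end{equation}
The two series are abbreviated $A\xi$ and $B\eta$. The range $\Ran A$ is the reproducing kernel Hilbert space of the covariance $AA^*$.

We use two classical results. By Douglas (1966), $\Ran B\subset\Ran A$ if and only if $\|B^*\ell\|\le C\|A^*\ell\|$ for all $\ell\in H$, and in that case $A^{-1}B$ is bounded. By Kakutani (1948), two infinite product measures with equivalent factors are either equivalent or orthogonal.

\subsection{Operators on Closed Manifolds}\label{sec:operators}

Let $\M$ be a closed connected smooth manifold of dimension $d$ with a smooth metric $g$. Let $L=\tau-\Delta_g$ with $\tau$ smooth and positive. Fix a real orthonormal basis $\{e_i\}$ of $L_2(\M,g)$ consisting of eigenfunctions, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Weyl's law states that $\lambda_i/i^{2/d}$ has a positive limit. All pseudodifferential operators below are classical, and $\zeta$ denotes a cotangent vector. We need three facts.

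\begin{enumerate}[label=(F\arabic*)]
\item For $z\in\mathbb C$, the power $L^z$ is a pseudodifferential operator of order $2z$ with principal symbol $|\zeta|_g^{2z}$. If $L'=L+V$ is another such operator, with $V$ a smooth function, then $(L')^z-L^z$ has order $2z-2$ and principal symbol $zV|\zeta|_g^{2z-2}$. Both statements come from the symbol construction of Seeley (1967), in which $V$ first enters the resolvent symbol through the term $-V(|\zeta|_g^2-\lambda)^{-2}$.
\item If $D$ has order zero, then $n^{-1}\sum_{i\le n}\ip{De_i}{e_i}$ converges to the average of the principal symbol of $D$ over the unit cosphere bundle (Guillemin, 1979; H\"ormander, 1985, Section~29.1).
\item Let $D$ have order $-k\le0$ and a principal symbol that is not identically zero. Then $D$ is compact if and only if $k>0$, and Hilbert--Schmidt if and only if $k>d/2$.
\end{enumerate}
Fact (F3) follows from Rellich's theorem and (F2). Indeed, the numbers $\beta_i=\lambda_i^k\|De_i\|^2$ are bounded and their Ces\`aro means have a positive limit. By Kronecker's lemma this implies $\sum_i\beta_i/i=\infty$.

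\section{Equivalence of Measures for Random Series}\label{sec:series}

\subsection{Linear Forms and Test Statistics}\label{sec:aux}

We collect the auxiliary results here and prove them in Appendix~\ref{sec:app}. The first describes the possible limits of linear forms. Its last part is a version of P\'olya's theorem.

\begin{lemma}\label{lem:forms}
\begin{enumerate}[label=(\roman*)]
\item The family $\{\ip a\xi^2:\|a\|\le1\}$ is uniformly integrable.
\item Every bounded sequence $\{a_k\}\subset\ell^2$ has a subsequence along which $\|a_k\|\to r$, the $j$th largest entry of $a_k$ in absolute value converges to some $c_j$ for every $j$, and $\ip{a_k}\xi$ converges in distribution to $\ip c\xi+\beta N$, where $\beta^2=r^2-\|c\|^2$.
\item If $\ip c\xi+\beta N$ has distribution $\mu$ and $\max_j|c_j|<1$, then $\mu$ is Gaussian.
\end{enumerate}
\end{lemma}

It follows that two non-Gaussian distributions can be linear mixtures of each other only in a trivial way.

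\begin{lemma}\label{lem:rows}
Let $\mu$ be non-Gaussian. Let $\{a_k\}$ and $\{a_k'\}$ be bounded sequences in $\ell^2$ such that $\ip{a_k}\eta\to\mu$ and $\ip{a_k'}\xi\to\nu$ in distribution. Let $j_k$ and $\varepsilon_k$ be the position and the sign of an entry of $a_k$ of largest absolute value. Then $\|a_k-\varepsilon_k\delta_{j_k}\|\to0$, and $\varepsilon_k\eta_1$ has distribution $\mu$ for all large $k$.
\end{lemma}

The next lemma expresses the failure of the Gaussian integration by parts formula $\E\varphi'(N)=\E N\varphi(N)$.

\begin{lemma}\label{lem:phi}
If $\mu$ is non-Gaussian, then there are $\varphi,\chi\in C_c^\infty(\R)$ such that
\[
\E\varphi(\xi_1)=\E\,\xi_1\varphi(\xi_1)=\E\chi(\xi_1)=0
\qquad\text{and}\qquad
\E\varphi'(\xi_1)=\E\,\xi_1\chi'(\xi_1)=1 .
\]
\end{lemma}

We fix such functions and use them to build a test. Let $T$ be an invertible operator on $\ell^2$ or $\R^n$ with $\|T\|,\|T^{-1}\|\le K$. Let $I$ be a finite set of indices such that
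\[
t_i:=\|T_i-\delta_i\|\le t\le1\quad(i\in I),\qquad \rho^2:=\sum_{i\in I}t_i^2>0 .
\]
Let $S$ be the matrix with rows $T_i-\delta_i$ for $i\in I$ and zero rows otherwise. Let $S^\circ$ be $S$ with its diagonal set to zero. Define
\begin{equation}\label{eq:F}
F(y)=\sum_{i\in I}\Big[\varphi(y_i)\,(S^\circ T^{-1}y)_i+S_{ii}\,\chi(y_i)\Big].
\end{equation}
For a matrix $a$ put $\Gamma(a)=\sum_{i\in I}\varphi(\xi_i)(a\xi)_i$, and put $X=\sum_{i\in I}S_{ii}\chi(\xi_i)$.

\begin{proposition}\label{prop:test}
Let $\mu$ be non-Gaussian. Then
\[
F(\xi)=\Gamma(S^\circ T^{-1})+X\qquad\text{and}\qquad F(T\xi)=\Gamma(S^\circ)+X+G+R
\]
with random variables that have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma(a)$ and $X$ are centered, $\E\Gamma(a)^2\le C\|a\|_{\HS}^2$ and $\E X^2\le C\rho^2$.
\item $\E G=\rho^2$ and $\E|R|\le\omega(t)\rho^2$, where $\omega(t)\to0$ as $t\to0$. Moreover, $(|G|+|R|)/\rho^2$ belongs to a uniformly integrable family.
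\item For every $\gamma>0$ we have $\E|G-\rho^2|\le\gamma\rho^2+C_{\gamma,K}\,\rho$.
\end{enumerate}
The constant $C$, the function $\omega$ and the family in (ii) depend only on $\mu$. The constant $C_{\gamma,K}$ depends in addition on $\gamma$ and $K$.
\end{proposition}

In the other direction, finite Fisher information gives a bound that is free of the dimension.

\begin{proposition}\label{prop:upper}
Let $\mu$ be regular. There is a constant $C$, depending only on $\mu$, such that for all $n$, all $b\in\R^n$, all $T\in\R^{n\times n}$ and $\xi=(\xi_1,\dots,\xi_n)$,
\[
\TV(b+T\xi,\xi)\le C\big(\|b\|+\|T-\Id\|_{\HS}\big).
\]
\end{proposition}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be as in \eqref{eq:PQ}, and consider the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\Ran A=\Ran B$ and $m'-m\in\Ran A$.
\item There are a permutation $\pi$ of $\mathbb N$ and signs $\varepsilon_i$ such that every $\varepsilon_i\eta_1$ has distribution $\mu$ and
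\[
\sum_{i=1}^\infty\big\|\varepsilon_iA^{-1}B\delta_{\pi(i)}-\delta_i\big\|^2<\infty .
\]
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $\mu$ be non-Gaussian, and assume either that $\mu$ and $\nu$ have no atoms or that $\Ran A=\Ran B$. Unless \textup{(C1)} and \textup{(C2)} hold, $P$ and $Q$ are orthogonal.
\item If $\mu$ is regular and \textup{(C1)} and \textup{(C2)} hold, then $P$ and $Q$ are equivalent.
\item If $\mu$ and $\nu$ have densities that are positive almost everywhere, then $P$ and $Q$ are either equivalent or orthogonal.
\end{enumerate}
\end{theorem}

The proof of (i) has two stages. Put $T=A^{-1}B$. First, one-dimensional marginals force the distant rows of $T$ to be close to signed unit vectors. After relabelling, the $i$th coordinate of the data is then $\xi_i+W_i$ under $Q$, where $W_i$ is a small linear form. Second, $W_i$ can itself be computed from the data by inverting $T$. Ignoring diagonal entries,
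\[
\E\,\varphi(\xi_i+W_i)W_i\approx\E\varphi'(\xi_i)\,\E W_i^2=t_i^2 .
\]
Under $P$ the same statistic has mean exactly zero, because $\varphi$ is orthogonal to both $1$ and $x$. Summing over $i$ gives a signal of size $\rho^2$ against fluctuations of smaller order, so $\rho$ must stay bounded. The ergodicity argument for (iii) is of a classical type; compare Kanter (1977).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To prove (i), we assume that $P$ and $Q$ are not orthogonal and derive (C1) and (C2). Steps 1 and 2 do not use that $\mu$ is non-Gaussian.

\emph{Step 1: Condition (C1).} We claim that
\begin{equation}\label{eq:douglas}
\|B^*\ell\|+|\ip{m'-m}\ell|\le C\|A^*\ell\|\qquad\text{for all }\ell\in H .
\end{equation}
Otherwise there are $\ell_k$ for which the left side equals one and $\|A^*\ell_k\|\to0$. The statistic $\ip{\cdot-m}{\ell_k}$ then tends to zero in $P$-probability. Under $Q$ it is distributed as $\ip{m'-m}{\ell_k}+\ip{B^*\ell_k}\eta$. By Lemma~\ref{lem:forms}(ii), a subsequence converges in distribution to $\alpha+\ip c\eta+\beta N$, where $|\alpha|+r=1$ and $r^2=\|c\|^2+\beta^2$.

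If $r=0$, this limit is $\pm1$. This is the only possible case when $\Ran A=\Ran B$. If $r>0$ and $\nu$ has no atoms, the limit has no atoms. In either case it has no atom at zero. Hence there are events whose $P$-probability is arbitrarily close to one and whose $Q$-probability is arbitrarily close to zero, a contradiction.

By \eqref{eq:douglas} and Douglas's theorem, $\Ran B\subset\Ran A$ and $m'-m\in\Ran A$. Exchanging $P$ and $Q$ gives (C1). So $T=A^{-1}B$ is bounded and invertible, and $b=A^{-1}(m'-m)\in\ell^2$.

\emph{Step 2: Coordinates.} Since $A$ is injective, for every $x\in\ell^2$ there are $\ell_k\in H$ with $A^*\ell_k\to x$. As $B^*=T^*A^*$, the functions $\ip{\cdot-m}{\ell_k}$ converge in $L_2(P+Q)$ to a measurable function $Y(x)$ on $H$. Jointly in $x$,
\begin{equation}\label{eq:coord}
Y(x)\overset d=\ip x\xi\ \text{ under }P,\qquad Y(x)\overset d=\ip xb+\ip{T^*x}\eta\ \text{ under }Q .
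\end{equation}
Write $Y_i=Y(\delta_i)$.

\emph{Step 3: The rows approach signed unit vectors.} We claim that $\ip{T_i}\eta\to\mu$ in distribution. If not, there are a bounded Lipschitz function $h$, a number $\gamma>0$ and a subsequence $i_k$ with
\[
\E h(\ip{T_{i_k}}\eta)\ge\int h\,d\mu+\gamma .
\]
The rows $T_i$ tend weakly to zero. Passing to a further subsequence, we find vectors $a_k$ with disjoint finite supports such that $\|T_{i_k}-a_k\|\to0$.

Consider the statistic $n^{-1}\sum_{k\le n}h(Y_{i_k})$. Under $P$ it tends to $\int h\,d\mu$ in probability. Under $Q$, since $b_i\to0$, it differs by $o(1)$ in $L_1$ from an average of the independent bounded variables $h(\ip{a_k}\eta)$. It therefore exceeds $\int h\,d\mu+\gamma/2$ with probability tending to one. This contradiction proves the claim.

Exchanging $P$ and $Q$ gives $\ip{(T^{-1})_i}\xi\to\nu$ in distribution. Lemma~\ref{lem:rows} now provides indices $\pi(i)$ and signs $\varepsilon_i$ such that
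\[
t_i:=\|T_i-\varepsilon_i\delta_{\pi(i)}\|\to0 ,
\]
and such that $\varepsilon_i\eta_1$ has distribution $\mu$ for all $i\ge i_0$, say. If $i\ne j$ and $\pi(i)=\pi(j)$, then
\begin{equation}\label{eq:inj}
\sqrt2\,\|T^{-1}\|^{-1}\le\|T^*(\varepsilon_i\delta_i-\varepsilon_j\delta_j)\|\le t_i+t_j .
\end{equation}
After enlarging $i_0$, we may therefore assume that $\pi$ is injective and $t_i\le1$ on $\{i\ge i_0\}$.

\emph{Step 4: Square summability.} Suppose that $\sum_it_i^2=\infty$. For every $k\ge i_0$ choose a finite set $I\subset[k,\infty)$ such that $\rho^2=\sum_{i\in I}t_i^2\ge k$. We may permute the columns of $T$ and change their signs, provided that we do the same to the entries of $\eta$. This affects neither \eqref{eq:coord} nor the norms of $T$ and $T^{-1}$. For the given $I$ we can thus arrange that all entries of $\eta$ have distribution $\mu$ and that $\pi(i)=i$ and $\varepsilon_i=1$ on $I$.

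Let $S$, $S^\circ$ and $F$ be as in \eqref{eq:F}. Put $a=S^\circ T^{-1}$, denote its rows by $a_i$, and define the statistic
\[
F_k=\sum_{i\in I}\Big[\varphi(Y_i)\big(Y(a_i)-\ip{a_i}b\big)+S_{ii}\chi(Y_i)\Big].
\]
Under $P$ it is distributed as $F(\xi)-\sum_{i\in I}\varphi(\xi_i)(ab)_i$. Since $\|a\|_{\HS}\le C\rho$, Proposition~\ref{prop:test}(i) gives $\E_PF_k^2\le C\rho^2$, with $C$ independent of $k$.

Under $Q$ it is distributed as
\[
\sum_{i\in I}\Big[\varphi\big(b_i+(T\eta)_i\big)(S^\circ\eta)_i+S_{ii}\chi\big(b_i+(T\eta)_i\big)\Big].
\]
This differs from $F(T\eta)$ by at most $C\sum_{i\in I}|b_i|(|(S^\circ\eta)_i|+|S_{ii}|)$, whose mean is at most $C\|b\|\rho$. By Proposition~\ref{prop:test}, for every $\gamma>0$,
\[
\E_Q\big|F_k/\rho^2-1\big|\le\gamma+\omega\big(\sup\nolimits_{i\ge k}t_i\big)+C_\gamma/\rho .
\]
Hence $F_k/\rho^2$ tends to zero in $P$-probability and to one in $Q$-probability. This is a contradiction, so $\sum_it_i^2<\infty$.

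\emph{Step 5: Condition (C2).} Let $\Pi_0$ have rows $\varepsilon_i\delta_{\pi(i)}$ for $i\ge i_0$ and zero rows for $i<i_0$. By Step 4, $T-\Pi_0$ is Hilbert--Schmidt. As $T$ is invertible, $\Pi_0$ is a Fredholm operator of index zero. Its cokernel has dimension $i_0-1$, and its kernel is spanned by the $\delta_j$ with $j\notin\pi(\{i\ge i_0\})$. There are thus exactly $i_0-1$ such indices $j$, and $\pi$ extends from $\{i\ge i_0\}$ to a permutation of $\mathbb N$.

Put $\varepsilon_i=\varepsilon_{i_0}$ for $i<i_0$, and let $\Pi$ be the resulting signed permutation. Then $T\Pi^*-\Id$ is Hilbert--Schmidt, which is (C2). This proves (i).

\emph{Proof of (ii).} After relabelling we may assume that $\nu=\mu$ and that $T=A^{-1}B$ is invertible with $T-\Id$ Hilbert--Schmidt. Let $b=A^{-1}(m'-m)$, let $J_n$ be the projection onto the first $n$ coordinates, and put
\[
b^{(n)}=J_nb,\qquad T^{(n)}=\Id+J_n(T-\Id)J_n .
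\]
Then $\|T^{(n)}-T\|_{\HS}\to0$. So for large $n$ the operators $T^{(n)}$ are invertible with uniformly bounded inverses.

Let $Q_n$ be the law of $m+A(b^{(n)}+T^{(n)}\xi)$. The invertible affine map $y\mapsto b^{(n)}+T^{(n)}y$ involves only $n$ coordinates, and $\mu$ has a positive density. Hence $Q_n\ll P$. Invariance of total variation under bijections and Proposition~\ref{prop:upper} give
\[
\TV\big(b^{(n)}+T^{(n)}\xi,\ b^{(k)}+T^{(k)}\xi\big)\le C\big(\|b^{(n)}-b^{(k)}\|+\|T^{(n)}-T^{(k)}\|_{\HS}\big).
\]
So $Q_n$ converges in total variation, and the limit is absolutely continuous with respect to $P$. The limit is $Q$, because $m+A(b^{(n)}+T^{(n)}\xi)\to m'+B\xi$ in mean square. Since $T^{-1}-\Id$ is also Hilbert--Schmidt, the same argument gives $P\ll Q$.

\emph{Proof of (iii).} Assume that $P$ and $Q$ are not orthogonal. By Step 1, (C1) holds. For $x\in\ell^2$, the laws of $\xi+x$ and $\xi$ are equivalent or orthogonal by Kakutani's theorem. The coordinates of Step 2, applied to $P$ and a translate of it, show that the same alternative holds for $P$ and its translate by any element of $\Ran A$.

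Fix $j$, and let $P_y$ and $\Theta_y$ be the translates of $P$ and $\Theta=\min(P,Q)\ne0$ by $yB\delta_j$, where $y\in\R$. The measure $\Theta$ is the image of a measure that is absolutely continuous with respect to the law of $\eta$, and the translation shifts the coordinate $\eta_j$ by $y$. Since $\nu$ has a density and translation is continuous in $L_1$, we have $\Theta_y\to\Theta$ in total variation as $y\to0$. Hence $P_y$ and $P$ are not orthogonal for small $y$, so they are equivalent. By iteration they are equivalent for all $y$.

These translations also preserve the equivalence class of $Q$. They therefore preserve the set $E=\{dP/d(P+Q)>0\}$ up to $(P+Q)$-null sets. By Fubini's theorem, the indicator $1_E(m'+B\eta)$ almost surely does not depend on $\eta_j$. This holds for every $j$, so $Q(E)\in\{0,1\}$ by Kolmogorov's zero-one law. As $P$ and $Q$ are not orthogonal, $Q(E)=1$, which means that $Q\ll P$. By symmetry, $P\ll Q$.
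\end{proof}

\begin{remark}
Regularity cannot be weakened in (ii). By Shepp (1965, Theorem~1), all translations by elements of $\ell^2$ preserve the equivalence class of the law of $\xi$ only if $\mu$ has an almost everywhere positive, locally absolutely continuous density with $\int f'^2/f<\infty$. Apply the same theorem to $\log|\xi_1|$ on each half-line. It shows that all scalings $\xi_i\mapsto e^{a_i}\xi_i$ with $a\in\ell^2$ preserve the class only if also $\int x^2f'^2/f<\infty$. For distributions that are not regular, such as the uniform or the Bernoulli distribution, (i) still applies, but we do not have an exact criterion.
\end{remark}

\subsection{The Finite-Dimensional Case}

Let $\xi=(\xi_1,\dots,\xi_n)$, and let $\mathcal G_n$ be the group of signed permutation matrices that preserve its law. It contains all signed permutations if $\mu$ is symmetric, and only the permutations otherwise. For $T\in\R^{n\times n}$ put
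\[
\mathcal D(T)=\min_{\Pi\in\mathcal G_n}\|T-\Pi\|_{\HS}.
\]

\begin{theorem}\label{thm:tv}
Let $\mu$ be standard and non-Gaussian. There is $c>0$, depending only on $\mu$, such that for all $n$ and all $T\in\R^{n\times n}$,
\[
\TV(T\xi,\xi)\ge c\min\{1,\mathcal D(T)\}.
\]
If $\mu$ is also regular, then $\TV(T\xi,\xi)\le C\min\{1,\mathcal D(T)\}$ with $C$ depending only on $\mu$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper} applied to $T\Pi^{-1}$. For the lower bound, fix $t\le1/4$ such that $\omega(t)\le1/2$ in Proposition~\ref{prop:test}. We claim that there is $\gamma>0$, independent of $n$, such that $\TV(T\xi,\xi)\le\gamma$ implies the following.
\begin{enumerate}[label=(\alph*)]
\item $1/2\le\|T^*a\|\le2$ for every unit vector $a$.
\item Every row of $T$ is within distance $t$ of a vector $\varepsilon\delta_j$, where $\varepsilon$ is a sign and $\varepsilon\xi_1$ has distribution $\mu$.
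\end{enumerate}
Consider matrices $T^{(k)}$ of any sizes with $\TV(T^{(k)}\xi,\xi)\to0$, and unit vectors $a_k$. Write $T^{(k)*}a_k=r_kx_k$ with $r_k\ge0$ and $\|x_k\|=1$. By Lemma~\ref{lem:forms}(ii) we may assume that $r_k\to r\in[0,\infty]$ and that $\ip{a_k}\xi\to Z$ and $\ip{x_k}\xi\to Z'$ in distribution, where both limits have variance one. We also have $r_k\ip{x_k}\xi\to Z$. Tightness gives $r<\infty$, and comparing variances gives $r=1$. So (a) holds for large $k$. Any sequence of rows of the $T^{(k)}$ is then bounded, and the corresponding linear forms converge to $\mu$. Lemma~\ref{lem:rows}, with $\nu=\mu$ and $a_k'=\delta_1$, shows that (b) holds for large $k$. This proves the claim.

It remains to treat matrices $T$ that satisfy (a) and (b). By the argument in \eqref{eq:inj}, the indices $j$ in (b) are distinct for distinct rows. Multiplying $T$ on the right by an element of $\mathcal G_n$, we may assume that $\|T_i-\delta_i\|\le t$ for all $i$. Let $\rho_*=\|T-\Id\|_{\HS}\ge\mathcal D(T)$, and suppose that $\rho_*>0$. Choose a set $I$ of rows for which $\min\{1,\rho_*\}\le\rho\le2$. Then
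\[
\|\Id-T^{-1}\|\le2\|T-\Id\|\le2\min\{3,\rho_*\}\le6\rho .
\]
Put $Z=F(\xi)/\rho$ and
\[
\Delta=\frac{F(T\xi)-F(\xi)}{\rho^2}=\frac{\Gamma\big(S^\circ(\Id-T^{-1})\big)+G+R}{\rho^2}.
\]
By Proposition~\ref{prop:test}, $\E Z^2\le C$ and $\E\Delta\ge1/2$, and $\Delta$ belongs to a uniformly integrable family that depends only on $\mu$.

Let $h(x)=\max\{-M,\min\{x,M\}\}$, and let $E$ be the event $\{|Z|+2|\Delta|>M\}$. Outside $E$ we have $h(Z+\rho\Delta)-h(Z)=\rho\Delta$, and everywhere this difference is at most $\rho|\Delta|$ in absolute value. Since the probability of $E$ is at most $C/M$, we can choose $M$, depending only on $\mu$, such that $\E(|\Delta|1_E)\le1/8$. Then
\[
2M\,\TV(T\xi,\xi)\ge\E h\big(F(T\xi)/\rho\big)-\E h\big(F(\xi)/\rho\big)\ge\rho\big(\E\Delta-2\E(|\Delta|1_E)\big)\ge\rho/4 .
\]
The lower bound follows with $c=\min\{\gamma,1/(8M)\}$.
\end{proof}

\section{Results for Whittle--Mat\'ern Processes}\label{sec:wm}

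\subsection{Classification on Closed Manifolds}

Let $\M$ be as in Section~\ref{sec:operators}, with $d\ge2$. A \emph{model} consists of a smooth metric $g$, smooth positive functions $\tau$ and $\sigma$, a number $s>d/2$, a real orthonormal eigenbasis $\{e_i\}$ of $L=\tau-\Delta_g$ and a standard distribution $\mu$. Its law is that of \eqref{eq:wm} in $L_2(\M)$. For a constant $\kappa>0$, replacing $(g,\tau,\sigma,e_i)$ by $(\kappa^2g,\kappa^{-2}\tau,\kappa^{d/2-s}\sigma,\kappa^{-d/2}e_i)$ does not change $u$. We remove this redundancy by requiring every metric to have volume one.

The geometric input is that multiplication by a non-constant function couples many pairs of eigenfunctions.

\begin{lemma}\label{lem:couple}
Let $V$ be a smooth, real and non-constant function, and put $V_{ik}=\ip{Ve_i}{e_k}$. Then $\sum_{k\ne i}V_{ik}^2$ does not tend to zero as $i\to\infty$, and
\[
\sum_{i}\sum_{k\ne i}\frac{V_{ik}^2}{(1+|\lambda_k-\lambda_i|)^2}=\infty .
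\]
\end{lemma}

\begin{proof}
Put $x_{ik}=|\lambda_k-\lambda_i|/\sqrt{\lambda_i}$. Since $\ip{[L,V]e_i}{e_k}=(\lambda_k-\lambda_i)V_{ik}$, we have
\[
\alpha_i:=\sum_kx_{ik}^2V_{ik}^2=\big\|[L,V]L^{-1/2}e_i\big\|^2,\qquad
\sum_kx_{ik}^4V_{ik}^2=\big\|[L,[L,V]]L^{-1}e_i\big\|^2\le C .
\]
The last bound holds because $[L,[L,V]]$ is a differential operator of order two. The operator $[L,V]L^{-1/2}$ has order zero, and its principal symbol has modulus $2|\ip{dV}\zeta_g|/|\zeta|_g$. By (F2), the Ces\`aro means of $\alpha_i$ converge to some $\alpha>0$.

Choose $r$ with $C/r^2\le\alpha/2$, and let $\beta_i$ be the sum of $V_{ik}^2$ over those $k\ne i$ for which $x_{ik}\le r$. Then
\[
r^2\beta_i\ge\alpha_i-C/r^2\ge\alpha_i-\alpha/2 .
\]
So the Ces\`aro means of $\beta_i$ have a positive lower limit, which gives the first claim. By Kronecker's lemma, $\sum_i\beta_i/i=\infty$. If $x_{ik}\le r$, then $(1+|\lambda_k-\lambda_i|)^2\le C\lambda_i\le Ci$, because $d\ge2$. This gives the second claim.
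\end{proof}

\begin{theorem}\label{thm:wm}
Let $d\ge2$. Consider two models $(g,\tau,\sigma,s,\{e_i\},\mu)$ and $(g',\tau',\sigma',s',\{e_i'\},\nu)$, where $\mu$ is non-Gaussian. Their laws are orthogonal unless all of the following hold.
\begin{enumerate}[label=(\alph*)]
\item $s=s'$, $g=g'$ and $\sigma=\sigma'$.
\item $\tau'-\tau$ is constant, and it is zero if $d\ge4$.
\item There are a permutation $\pi$ and signs $\varepsilon_i$ such that every $\varepsilon_i\eta_1$ has distribution $\mu$ and $\sum_i\|\varepsilon_ie'_{\pi(i)}-e_i\|^2<\infty$.
\end{enumerate}
If $\mu$ is regular and (a)--(c) hold, then the laws are equivalent.
\end{theorem}

The reason for (b) is that a non-constant change of $\tau$ rotates the $i$th eigenfunction by at least about $\lambda_i^{-1/2}$ on average, while it changes the eigenvalue only by a relative amount of order $\lambda_i^{-1}$. A Gaussian process does not see the rotation. A non-Gaussian process does, and $\sum_i\lambda_i^{-1}$ diverges as soon as $d\ge2$.

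\begin{proof}[Proof of Theorem~\ref{thm:wm}]
Assume that the laws are not orthogonal. For $t\ge0$, the process $u$ lies in the Sobolev space $H^t(\M)$ if and only if $\sum_i\lambda_i^{t-s}\xi_i^2<\infty$. By Weyl's law and the three-series theorem, this has probability one if $t<s-d/2$ and probability zero otherwise. The space $H^t(\M)$ does not depend on the model, so $s=s'$.

The operators $A\delta_i=\sigma\lambda_i^{-s/2}e_i$ and $B\delta_i=\sigma'(\lambda_i')^{-s/2}e_i'$ are injective and Hilbert--Schmidt, and both have range $H^s(\M)$. Hence Theorem~\ref{thm:main}(i) applies. We relabel the $e_i'$ and change their signs so that (C2) holds with the identity permutation and positive signs.

We work in $L_2(\M,g)$. Let $w^2$ be the density of the volume measure of $g'$ with respect to that of $g$. Put $L'=\tau'-\Delta_{g'}$ and $\tilde L=wL'w^{-1}$. Then $\{we_i'\}$ is an orthonormal eigenbasis of $\tilde L$. Define the unitary operator $U$ by $U(we_i')=e_i$, and put
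\[
\Lambda=L^{s/2}\,\frac{\sigma'}{\sigma w}\,\tilde L^{-s/2}.
\]
Condition (C2) reads $\sum_i\|\Lambda(we_i')-e_i\|^2<\infty$. In other words,
\begin{equation}\label{eq:LU}
\Lambda-U\text{ is Hilbert--Schmidt, and hence so is }\Lambda^*\Lambda-\Id .
\end{equation}

\emph{The metric and the magnitude.} By (F1), $\Lambda$ has order zero and the positive principal symbol
\[
\frac{\sigma'}{\sigma w}\left(\frac{|\zeta|_g}{|\zeta|_{g'}}\right)^{s}.
\]
By \eqref{eq:LU} and (F3), this symbol is identically one. Therefore $g'=\kappa^2g$ for a smooth positive function $\kappa$. Moreover $\Lambda-\Id$ is compact, and so is $U-\Id$.

For $y\in\R$ we have $\tilde L^{\mathrm iy}=U^*D_yU$, where $D_y$ is unitary and diagonal in the basis $\{e_i\}$. Thus $\tilde L^{\mathrm iy}L^{-\mathrm iy}$ is the sum of a diagonal operator and a compact operator. By (F1) it is also the sum of multiplication by $\kappa^{-2\mathrm iy}$ and a compact operator. A compact operator maps $\{e_i\}$ to a sequence that tends to zero in norm. Hence
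\[
\sum_{k\ne i}\big|\ip{\kappa^{-2\mathrm iy}e_i}{e_k}\big|^2\to0\qquad(i\to\infty).
\]
Lemma~\ref{lem:couple}, applied to the real and imaginary parts, shows that $\kappa^{-2\mathrm iy}$ is constant for every $y$. So $\kappa$ is constant, and the normalization of the volume gives $\kappa=1$. Then $w=1$, and the principal symbol of $\Lambda$ gives $\sigma'=\sigma$. This proves (a).

\emph{The eigenbasis.} Now $L'=L+V$ with $V=\tau'-\tau$, and $\Lambda=L^{s/2}(L')^{-s/2}$. By (F1), the operator $\Lambda-\Id$ has order $-2$ and principal symbol $-\frac s2V|\zeta|_g^{-2}$. So $\Lambda^*\Lambda-\Id$ has order $-2$ and principal symbol $-sV|\zeta|_g^{-2}$.

If $d\ge4$, then \eqref{eq:LU} and (F3) force $V=0$, and so $\Lambda=\Id$. If $d\le3$, then $\Lambda-\Id$ is Hilbert--Schmidt. In both cases \eqref{eq:LU} shows that $U-\Id$ is Hilbert--Schmidt. That is, the differences $r_i=e_i'-e_i$ satisfy $\sum_i\|r_i\|^2<\infty$, which is (c).

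\emph{The range.} Pairing $(L+V-\lambda_i')e_i'=0$ with $e_k$ gives
\[
(\lambda_k-\lambda_i')\ip{e_i'}{e_k}+\ip{Ve_i'}{e_k}=0 .
\]
For large $i$ we have $\ip{e_i'}{e_i}\ge1/2$, so the case $k=i$ yields $|\lambda_i-\lambda_i'|\le2\sup|V|$. For $k\ne i$ we obtain
\[
V_{ik}=-(\lambda_k-\lambda_i')\ip{r_i}{e_k}-\ip{Vr_i}{e_k}.
\]
Consequently, for large $i$,
\[
\sum_{k\ne i}\frac{V_{ik}^2}{(1+|\lambda_k-\lambda_i|)^2}\le C\|r_i\|^2 .
\]
The right side is summable in $i$, and each of the finitely many remaining $i$ contributes at most $\sup V^2$. By Lemma~\ref{lem:couple}, $V$ is constant. This proves (b).

Conversely, if (a)--(c) hold, then after relabelling both $\Lambda-\Id$ and $U-\Id$ are Hilbert--Schmidt. So (C1) and (C2) hold, and Theorem~\ref{thm:main}(ii) gives equivalence.
\end{proof}

The contrast with the Gaussian case is sharp. If $d\le3$ and (a) holds, then $\Lambda-\Id$ is Hilbert--Schmidt for any two functions $\tau$ and $\tau'$. By the Feldman--H\'ajek theorem the Gaussian laws are then all equivalent. Condition (c) also shows that the non-Gaussian model depends on more than its covariance. On the sphere, for instance, rotating one pair of basis functions by the angle $\pi/4$ in each eigenspace of dimension at least two leaves the covariance unchanged and produces an orthogonal law.

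\begin{remark}
Theorem~\ref{thm:wm} holds verbatim for point observations $u(x_1),u(x_2),\dots$ along any dense sequence. Since $s>d/2$, the process is mean square continuous. Hence $u$ is the mean square limit of its nearest-neighbour interpolants, and each $u(x_j)$ is the mean square limit of averages of $u$ over shrinking balls. The same approximations can be used for both models, so equivalence and orthogonality pass in both directions.
\end{remark}

\subsection{Equations Driven by a Fixed Noise}

A second way to define a non-Gaussian Whittle--Mat\'ern process is to fix the noise and vary the operator. Fix $g$ and any real orthonormal basis $\{b_i\}$ of $L_2(\M,g)$, and put $\mathcal W=\sum_i\xi_ib_i$. The solution of $Du=\mathcal W$ is then $u=\sum_i\xi_iD^{-1}b_i$.

\begin{corollary}\label{cor:spde}
Let $\mu$ be regular and non-Gaussian. Let $D$ and $D'$ be pseudodifferential operators of order $s>d/2$ with positive principal symbols that are isomorphisms from the real space $H^s(\M)$ onto $L_2(\M)$. The solutions of $Du=\mathcal W$ and $D'u=\mathcal W$ have equivalent laws if $D(D')^{-1}-\Id$ is Hilbert--Schmidt, and orthogonal laws otherwise.
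\end{corollary}

\begin{proof}
In the basis $\{b_i\}$, the operator $A^{-1}B$ is $\Lambda=D(D')^{-1}$. Sufficiency is therefore Theorem~\ref{thm:main}(ii).

If the laws are not orthogonal, then by Theorem~\ref{thm:main}(i) the operator $\Lambda-U$ is Hilbert--Schmidt for some $U$ that permutes the $b_i$ up to sign. Then $\Lambda^*\Lambda-\Id$ is compact, so the positive principal symbol of $\Lambda$ equals one, and $U-\Id$ is compact. Since $\|Ub_i-b_i\|\ge\sqrt2$ whenever $Ub_i\ne b_i$, the operator $U-\Id$ has finite rank. Hence $\Lambda-\Id$ is Hilbert--Schmidt.
\end{proof}

For example, let $d\in\{2,3\}$ and $D=\tau-\Delta_g+v\cdot\nabla$, where $\tau>0$ and the vector field $v$ are smooth. This operator is invertible by the maximum principle and the Fredholm alternative. For two such operators, $\Lambda-\Id$ has order $-1$ and principal symbol $\mathrm i\ip{v-v'}\zeta/|\zeta|_g^2$. By (F3), the non-Gaussian laws are equivalent if and only if $v=v'$. Because the symbol is purely imaginary, $\Lambda\Lambda^*-\Id$ has order $-2$, and so the Gaussian laws are all equivalent. Advection is thus microergodic for every regular noise distribution except the Gaussian.

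\appendix

\section{Proofs for Section~\ref{sec:aux}}\label{sec:app}

For $M>0$ we write $\xi_k=\bar\xi_k+\tilde\xi_k$, where
\[
\bar\xi_k=\xi_k1_{\{|\xi_k|\le M\}}-\E\big(\xi_k1_{\{|\xi_k|\le M\}}\big).
\]
Both parts are centered, $\Var\bar\xi_k\le1$, and $\gamma_M^2:=\Var\tilde\xi_k\to0$ as $M\to\infty$. For every $a\in\ell^2$,
\begin{equation}\label{eq:trunc}
\E\ip a{\bar\xi}^4\le CM^4\|a\|^4,\qquad\E\ip a{\tilde\xi}^2=\gamma_M^2\|a\|^2 .
\end{equation}

\subsection{Proofs of Lemmas~\ref{lem:forms} to~\ref{lem:phi}}

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
Part (i) follows from \eqref{eq:trunc}.

For (ii), we may arrange the entries of each $a_k$ in order of decreasing absolute value. A diagonal argument gives a subsequence with $\|a_k\|\to r$ and $a_{k,j}\to c_j$ for every $j$. Choose $n_k\to\infty$ so slowly that $\sum_{j\le n_k}(a_{k,j}-c_j)^2\to0$. Then $\sum_{j\le n_k}a_{k,j}\xi_j\to\ip c\xi$ in mean square. The rest of the sum is independent of this part. Its coefficients are at most $\|a_k\|/\sqrt{n_k}$ in absolute value, and its variance tends to $\beta^2$. By Lindeberg's theorem it converges in distribution to $\beta N$.

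For (iii), replace each $\xi_j$ by an independent copy of $\ip c\xi+\beta N$ and repeat. After $n$ rounds, $\mu$ is represented as the distribution of $\ip{a_n}\xi+\beta_nN$, where $\|a_n\|^2+\beta_n^2=1$ and the entries of $a_n$ are at most $(\max_j|c_j|)^n$ in absolute value. By Lindeberg's theorem, $\mu$ is Gaussian.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. Apply Lemma~\ref{lem:forms}(ii) to both sequences. Then $\mu$ is the distribution of $\ip c\eta+\beta N$, and $\nu$ is the distribution of $\ip{c'}\xi+\beta'N$. Comparing variances gives $\|a_k\|^2\to\|c\|^2+\beta^2=1$ and $\|c'\|\le1$.

Substituting the second representation into the first shows that $\mu$ is the distribution of $\sum_{j,l}c_jc_l'\xi_{jl}+\beta''N$, with i.i.d.\ variables $\xi_{jl}$ of distribution $\mu$. By Lemma~\ref{lem:forms}(iii), $|c_1c_1'|=1$. Hence $|c_1|=1$, while $\beta$ and all other $c_j$ vanish. So $c_1\eta_1$ has distribution $\mu$, and $\varepsilon_k=c_1$ for large $k$. Finally,
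\[
\|a_k-\varepsilon_k\delta_{j_k}\|^2=\|a_k\|^2-2|a_{k,j_k}|+1\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
If $\varphi$ does not exist, then by linear algebra there are $\alpha,\beta\in\R$ such that $\E\varphi'(\xi_1)=\E[(\alpha+\beta\xi_1)\varphi(\xi_1)]$ for all $\varphi\in C_c^\infty(\R)$. This says that $\mu'=-(\alpha+\beta x)\mu$ in the sense of distributions. Hence $\mu$ has a density proportional to $\exp(-\alpha x-\beta x^2/2)$ and is Gaussian.

If $\chi$ does not exist, then $\E\,\xi_1\chi'(\xi_1)=\alpha\E\chi(\xi_1)$ for some $\alpha$ and all $\chi\in C_c^\infty(\R)$. Take $\chi(x)=\chi_0(x/r)$ with $\chi_0=1$ near zero, and let $r\to\infty$. This gives $\alpha=0$. Then the finite signed measure $x\mu(dx)$ has derivative zero, so it vanishes. This is impossible, since $\mu$ has variance one.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

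Indices with $t_i=0$ contribute nothing and may be removed from $I$. Put $W_i^\circ=(S^\circ\xi)_i$ and $W_i=S_{ii}\xi_i+W_i^\circ$. Note that $W_i^\circ$ is centered and independent of $\xi_i$. For $i\in I$ we have $(T\xi)_i=\xi_i+W_i$, so
\[
F(T\xi)=\sum_{i\in I}\big[\varphi(\xi_i+W_i)W_i^\circ+S_{ii}\chi(\xi_i+W_i)\big].
\]
Expand $\varphi$ and $\chi$ around $\xi_i$. The terms of order zero sum to $\Gamma(S^\circ)+X$. The terms of order one sum to
\[
G=\sum_{i\in I}\big[\varphi'(\xi_i)W_i^\circ+S_{ii}\chi'(\xi_i)\big]W_i ,
\]
and $R$ denotes the remainder.

\emph{(i).} The variables $\varphi(\xi_i)\xi_k$ are centered, also when $k=i$, and their second moments are bounded. They are pairwise orthogonal. Indeed, in the product of two distinct such variables, either some index occurs in only one of them, which produces a centered independent factor, or the pairs are $(i,k)$ and $(k,i)$, which gives $(\E\,\xi_1\varphi(\xi_1))^2=0$. The bound on $\Gamma(a)$ follows. The summands of $X$ are independent and centered, which gives the bound on $X$.

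\emph{(ii).} By independence and Lemma~\ref{lem:phi}, the $i$th summand of $G$ has mean $\E(W_i^\circ)^2+S_{ii}^2=t_i^2$. So $\E G=\rho^2$.

Put $U_i=1+|\xi_i|+|W_i^\circ|/t_i$. By Lemma~\ref{lem:forms}(i), the variables $U_i^2$ belong to a uniformly integrable family that depends only on $\mu$. Both $|W_i|$ and $|W_i^\circ|+|S_{ii}|$ are at most $t_iU_i$. The Taylor remainders of $\varphi$ and $\chi$ are at most $C\min\{W_i^2,|W_i|\}$. Hence
\[
|G|\le C\sum_{i\in I}t_i^2U_i^2,\qquad |R|\le C\sum_{i\in I}t_i^2U_i^2\min\{tU_i,1\}.
\]
By uniform integrability, $\E(U_i^2\min\{tU_i,1\})\to0$ uniformly as $t\to0$. Convex combinations of members of a uniformly integrable family again form such a family. This proves (ii).

\emph{(iii).} With the bounded function $h(x)=x\varphi'(x)+\chi'(x)$, we have
\[
G=\sum_{i\in I}\big[\varphi'(\xi_i)(W_i^\circ)^2+S_{ii}h(\xi_i)W_i^\circ+S_{ii}^2\,\xi_i\chi'(\xi_i)\big].
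\]
Let $\bar G$ be the same expression with $W_i^\circ$ replaced by $\bar W_i=(S^\circ\bar\xi)_i$. By \eqref{eq:trunc} and the Cauchy--Schwarz inequality, $\E|G-\bar G|\le C\gamma_M\rho^2$.

We bound the variance of $\bar G$ by the inequality of Efron and Stein (1981). It states that $\Var\bar G\le\frac12\sum_k\E\Delta_k^2$, where $\Delta_k$ is the change in $\bar G$ when $\xi_k$ is replaced by an independent copy. This replacement changes $\bar W_i$ by $S_{ik}^\circ\theta_k$, where $|\theta_k|\le2M$, and leaves $\bar W_k$ unchanged. For $i\ne k$, the $i$th summand therefore changes by
\[
z_iS_{ik}^\circ\theta_k+\varphi'(\xi_i)(S_{ik}^\circ)^2\theta_k^2,\qquad z_i:=2\varphi'(\xi_i)\bar W_i+S_{ii}h(\xi_i).
\]
If $k\in I$, the $k$th summand changes by at most $C(\bar W_k^2+t_k^2)$. Set $z_i=0$ for $i\notin I$. Then
\[
|\Delta_k|\le2M\big|(S^{\circ*}z)_k\big|+CM^2\sum_i(S_{ik}^\circ)^2+C\,1_I(k)\big(\bar W_k^2+t_k^2\big).
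\]
We have $\|S^\circ\|\le K+2$ and $\E\|z\|^2\le C\rho^2$, which controls the first term. For the other two,
\[
\sum_k\Big(\sum_i(S_{ik}^\circ)^2\Big)^2\le\|S^\circ\|^2\rho^2,\qquad
\sum_{k\in I}\big(\E\bar W_k^4+t_k^4\big)\le C(1+M^4)\rho^2 ,
\]
where we used \eqref{eq:trunc} and $t_k\le1$. So $\Var\bar G\le C_{M,K}\rho^2$, and
\[
\E|G-\rho^2|\le2\,\E|G-\bar G|+\sqrt{\Var\bar G}\le C\gamma_M\rho^2+C_{M,K}\,\rho .
\]
Choosing $M$ large proves (iii). \qed

\subsection{Proof of Proposition~\ref{prop:upper}}

Put $\psi=f'/f$ and $\Psi(x)=\prod_{i\le n}\sqrt{f(x_i)}$. Regularity implies that $\sqrt f\in H^1(\R)$ and $(1+\|x\|)\nabla\Psi\in L_2(\R^n)$. The functions $f$ and $xf$ are integrable and have integrable derivatives, so $\E\psi(\xi_1)=0$ and $\E\,\xi_1\psi(\xi_1)=-1$. The total variation distance between two densities is at most the $L_2$ distance between their square roots. Hence
\[
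\TV(b+\xi,\xi)\le\|\ip b{\nabla\Psi}\|_{L_2}=\tfrac12\big(\E\psi(\xi_1)^2\big)^{1/2}\|b\| .
\]

For a matrix $Z$, the operators $(\mathcal U_y\Phi)(x)=e^{y\tr Z/2}\Phi(e^{yZ}x)$ with $y\in\R$ form a unitary group on $L_2(\R^n)$. For $\Phi\in C_c^\infty(\R^n)$, differentiation in $y$ gives
\[
\|\mathcal U_{-1}\Phi-\Phi\|_{L_2}\le\big\|\ip{Zx}{\nabla\Phi}+\tfrac12(\tr Z)\Phi\big\|_{L_2}.
\]
By cutting off and mollifying, this inequality extends to $\Phi=\Psi$. Since $(\mathcal U_{-1}\Psi)^2$ is the density of $e^Z\xi$, we obtain
\[
\TV(e^Z\xi,\xi)^2\le\frac14\,\E\bigg(\sum_iZ_{ii}\big(1+\xi_i\psi(\xi_i)\big)+\sum_{i\ne j}Z_{ij}\,\xi_j\psi(\xi_i)\bigg)^2 .
\]
The random variables that multiply the entries of $Z$ are centered and have bounded second moments. They are pairwise orthogonal, except for those indexed by $(i,j)$ and $(j,i)$. The right side is therefore at most $C\|Z\|_{\HS}^2$.

If $\|T-\Id\|_{\HS}\le1/2$, the power series of the logarithm gives $T=e^Z$ with $\|Z\|_{\HS}\le2\|T-\Id\|_{\HS}$. Otherwise the claimed bound is trivial. The triangle inequality $\TV(b+T\xi,\xi)\le\TV(T\xi,\xi)+\TV(b+\xi,\xi)$ completes the proof. \qed

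\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Agapiou, S., Dashti, M. and Helin, T. (2021). Rates of contraction of posterior distributions based on $p$-exponential priors. \emph{Bernoulli} 27.
\item Amari, S. and Cardoso, J.-F. (1997). Blind source separation: semiparametric statistical approach. \emph{IEEE Trans. Signal Process.} 45.
\item Anderes, E. (2010). On the consistent separation of scale and variance for Gaussian random fields. \emph{Ann. Statist.} 38.
\item Bogachev, V. I. (2010). \emph{Differentiable Measures and the Malliavin Calculus}. American Mathematical Society.
\item Bolin, D. (2014). Spatial Mat\'ern fields driven by non-Gaussian noise. \emph{Scand. J. Stat.} 41.
\item Bolin, D. and Kirchner, K. (2023). Equivalence of measures and asymptotically optimal linear prediction for Gaussian random fields with fractional-order covariance operators. \emph{Bernoulli} 29.
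\item Comon, P. (1994). Independent component analysis, a new concept? \emph{Signal Process.} 36.
\item Daletskii, Yu. L. and Sokhadze, G. A. (1988). Absolute continuity of smooth measures. \emph{Funct. Anal. Appl.} 22.
\item Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.
\item Douglas, R. G. (1966). On majorization, factorization, and range inclusion of operators on Hilbert space. \emph{Proc. Amer. Math. Soc.} 17.
\item Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9.
\item Feldman, J. (1958). Equivalence and perpendicularity of Gaussian processes. \emph{Pacific J. Math.} 8.
\item Guillemin, V. (1979). Some classical theorems in spectral theory revisited. In \emph{Seminar on Singularities of Solutions of Linear Partial Differential Equations}. Princeton University Press.
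\item H\'ajek, J. (1958). On a property of normal distributions of any stochastic process. \emph{Czechoslovak Math. J.} 8.
\item H\"ormander, L. (1985). \emph{The Analysis of Linear Partial Differential Operators IV}. Springer.
\item Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Ann. of Math.} 49.
\item Kanter, M. (1977). Equivalence--singularity dichotomies for a class of ergodic measures. \emph{Math. Proc. Cambridge Philos. Soc.} 81.
\item Korte-Stapff, M., Karvonen, T. and Moulines, \'E. (2025). Smoothness estimation for Whittle--Mat\'ern processes on closed Riemannian manifolds. \emph{Stochastic Process. Appl.}; arXiv:2401.00510.
\item Lassas, M., Saksman, E. and Siltanen, S. (2009). Discretization-invariant Bayesian inversion and Besov space priors. \emph{Inverse Probl. Imaging} 3.
\item Li, D., Tang, W. and Banerjee, S. (2023). Inference for Gaussian processes with Mat\'ern covariogram on compact Riemannian manifolds. \emph{J. Mach. Learn. Res.} 24.
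\item Lindgren, F., Rue, H. and Lindstr\"om, J. (2011). An explicit link between Gaussian fields and Gaussian Markov random fields: the stochastic partial differential equation approach. \emph{J. R. Stat. Soc. B} 73.
\item Pillai, N. S. (2026). Microergodicity implies orthogonality of Mat\'ern fields on bounded domains in $\R^4$. arXiv:2603.23959.
\item P\'olya, G. (1923). Herleitung des Gau\ss schen Fehlergesetzes aus einer Funktionalgleichung. \emph{Math. Z.} 18.
\item Qaqish, A., Banerjee, S. and Li, D. (2026). Sharp asymptotic theory of maximum likelihood estimation for Gaussian processes with a Mat\'ern kernel. arXiv:2611.29841.
\item Seeley, R. T. (1967). Complex powers of an elliptic operator. \emph{Proc. Sympos. Pure Math.} 10.
\item Shepp, L. A. (1965). Distinguishing a sequence of random variables from a translate of itself. \emph{Ann. Math. Statist.} 36.
\item Shimomura, H. (1977). Linear transformation of quasi-invariant measures. \emph{Publ. Res. Inst. Math. Sci.} 12.
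\item Simas, A. B. and Wallin, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.
\item Steele, J. M. (1986). Fisher information and detection of a Euclidean perturbation of an independent stationary process. \emph{Ann. Probab.} 14.
\item Stein, M. L. (1999). \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer.
\item Thelen, B. J. (1989). Fisher information and dichotomies in equivalence/contiguity. \emph{Ann. Probab.} 17.
\item Whittle, P. (1963). Stochastic processes in several dimensions. \emph{Bull. Inst. Internat. Statist.} 40.
\item Zhang, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. \emph{J. Amer. Statist. Assoc.} 99.
\end{list}

\end{document}
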